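\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}
\def\CC{{\mathbb C}}
\def\RR{{\mathbb R}}
\def\O{\Omega}
\def\p{\partial}
\def\ov{\overline}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{\bf On Extremal Bergman Metrics of Pseudoconvex Domains
with H\"older Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\footnotesize
\noindent
We prove that if the Bergman metric of a bounded pseudoconvex domain with
H\"older boundary is extremal in the sense of Calabi, then its scalar
curvature is a negative constant. No smooth or strongly pseudoconvex boundary
point is required. More generally, the conclusion holds for every bounded
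domain with complete Bergman metric whose Bergman kernel grows at least like
a negative power of the boundary distance on one superlevel set of a bounded
continuous plurisubharmonic function. As an application, the Bergman metric
of such a domain in $\CC^2$ is K\"ahler--Einstein as soon as it is conformal
to an Einstein metric on some open set.

The proof uses no boundary expansion. Calabi's rigidity principle turns the
extremal vector field into a non-negative self-adjoint operator on the
Bergman space. A maximum principle bounds the spectral distribution of the
kernel functions, and this bound fails along the flow of any non-zero
extremal field.
\end{abstract}

\section{Introduction}

Every bounded domain in $\CC^n$ carries a biholomorphically invariant
K\"ahler metric, its Bergman metric. Since the work of Bergman and Kobayashi
\cite{Ko}, a recurring question has been when this metric satisfies one of
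the curvature equations of K\"ahler geometry. Lu \cite{Lu} showed that the
ball is the only bounded domain, up to biholomorphism, on which it is complete
and has constant holomorphic sectional curvature. Cheng conjectured that the
Einstein equation likewise singles out the ball among smoothly bounded
strongly pseudoconvex domains. This was proved by Fu--Wong \cite{FW} and
Nemirovski--Shafikov \cite{NS} in dimension two, and by Huang--Xiao \cite{HX}
in general.

A K\"ahler metric with scalar curvature $S$ is called {\it extremal}, following
Calabi \cite{Ca2}, if the $(1,0)$-part of the gradient of $S$ is a holomorphic
vector field. Einstein metrics have constant scalar curvature, and metrics of
constant scalar curvature are extremal. Neither converse holds for K\"ahler
metrics in general, but both have recently been established for large classes
of Bergman metrics. Sha \cite{Sh} proved that a Bergman metric of constant
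scalar curvature on a smoothly bounded strongly pseudoconvex domain is
Einstein. Li--Liu \cite{LL} and Ebenfelt--Ganguly \cite{EG} obtained this
conclusion for pseudoconvex domains with a smooth strongly pseudoconvex
boundary piece. The paper \cite{EG} is the closest to ours. It also proves
that an extremal Bergman metric on such a domain has $S\equiv-n$.

These theorems depend on the asymptotics of the Bergman kernel at strongly
pseudoconvex points. They leave open whether an extremal Bergman metric must
have constant scalar curvature when there is no such point. Then no boundary
limit of $S$ is available, and $S$ need not even be bounded (see
Remark~\ref{rem}). Our main result answers this question for all pseudoconvex
domains with H\"older boundary. By this we mean that near each boundary point,
after a unitary change of coordinates, the domain is the region above the
graph of a H\"older continuous function of some positive exponent.

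\begin{theorem}\label{main1}
Let $\O\subset\CC^n$ be a bounded pseudoconvex domain with H\"older boundary.
If the Bergman metric of $\O$ is extremal, then its scalar curvature is a
negative constant.
\end{theorem}

Boundary regularity enters only through completeness and a lower bound for
the Bergman kernel $K$, and the bound is needed only on a part of the domain.
Write $\delta(z)$ for the Euclidean distance from $z$ to $\p\O$. We say that
$\O$ satisfies {\it condition} (G) if there are a bounded continuous
plurisubharmonic function $\sigma$ on $\O$ and constants $c,\epsilon>0$ such
that
\begin{equation}\label{G}
V:=\{z\in\O:\ \sigma(z)>0\}\neq\emptyset
\quad\hbox{and}\quad
K(z,z)\ge c\,\delta(z)^{-\epsilon}\ \hbox{ for } z\in V.
\end{equation}
If the lower bound holds on all of $\O$, one takes $\sigma\equiv1$. It is also
enough that it hold near a single boundary point admitting a continuous local
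plurisubharmonic peak function. Theorem~\ref{main1} is a special case of the
following.

\begin{theorem}\label{main2}
Let $\O\subset\CC^n$ be a bounded domain which satisfies condition {\rm(G)}
and whose Bergman metric is complete. If the Bergman metric is extremal, then
its scalar curvature is a negative constant.
\end{theorem}

Together with results of Derdzi\'nski \cite{De} and
Apostolov--Calderbank--Gauduchon \cite{ACG}, this gives the next statement.

\begin{corollary}\label{cor}
Let $\O$ be a bounded pseudoconvex domain with H\"older boundary or, more
generally, a bounded domain with complete Bergman metric satisfying {\rm(G)}.
\begin{enumerate}
\item[\rm(a)] If $n=2$ and the Bergman metric is conformal to an Einstein
metric on some non-empty open set, then it is K\"ahler--Einstein on $\O$.
\item[\rm(b)] If $n\ge2$ and the Bochner tensor of the Bergman metric is
divergence free, then its Ricci tensor is parallel.
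\end{enumerate}
\end{corollary}

We do not prove that the metric in Theorem~\ref{main2} is Einstein, and we
identify the constant with $-n$ only under an extra assumption
(Proposition~\ref{value}). Where the theorems of \cite{EG} apply, their
conclusion is therefore stronger. The case of a bounded pseudoconvex domain
with no regularity at all is also left open.

The proof compares two ways of measuring the size of $-S$ at a point $y$. In
Section~3 we show, with no curvature assumption, that the normalized kernel
function at $y$ is close to the one at a point where $-S$ is at most of order
$1+\log K(y,y)$. In Section~4 we show that, for an extremal metric,
$n(n+1)-S$ is the expectation of a non-negative self-adjoint operator. A fixed
proportion of the spectral mass of the kernel function at $y$ must then lie
below a level of order $1+\log K(y,y)$. In Section~5 we show that this is
impossible as $y$ leaves the domain along the extremal flow. The technique of
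converting a metric identity into a statement about the Bergman space by
Calabi's rigidity \cite{Ca1} appears in the work of Mok \cite{Mo} and
Huang--Li \cite{HL}. Our maximum principle is a variant of the Omori--Yau
argument \cite{Om,Ya}, with Calabi's diastasis as the barrier.

\section{Preliminaries}

Let $\O\subset\CC^n$ be a bounded domain, and let $A^2(\O)$ be the Hilbert
space of square integrable holomorphic functions on $\O$. After a dilation we
assume that $\O$ has volume one, so that $K(z,z)\ge1$. Set
$$
K_z=K(\cdot,z),\qquad k_z=\frac{K_z}{\sqrt{K(z,z)}},\qquad
\psi(z,y)=|(k_z,k_y)|^2=\frac{|K(z,y)|^2}{K(z,z)K(y,y)}.
$$
Then $0\le\psi\le1$ and $\psi(y,y)=1$. The function $-\log\psi$ is Calabi's
diastasis. We also write
$$
\Phi(z)=\log K(z,z)\ge0,\qquad g_{j\ov k}=\p_j\p_{\ov k}\Phi,\qquad
w=\log\det(g_{j\ov k}),\qquad \Delta=\sum g^{\ov kj}\p_j\p_{\ov k}.
$$
The Ricci tensor is $-\p_j\p_{\ov k}w$, and $S$ is its trace. Thus
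\begin{equation}\label{lap}
\Delta w=-S,\qquad \Delta\Phi=n,\qquad
\Delta\log\psi(\cdot,y)=-n\ \hbox{ where }\psi(\cdot,y)>0.
\end{equation}
The Ricci curvature of a Bergman metric is at most $n+1$ \cite{Ko}. Hence
\begin{equation}\label{upper}
S\le n(n+1).
\end{equation}

Recall the classical extremal formula
$$
K(z,z)\sum g_{j\ov k}(z)\xi_j\ov{\xi_k}
=\sup\Big\{\Big|\sum\xi_j\p_jF(z)\Big|^2:\ F\in A^2(\O),\ \|F\|\le1,\
F(z)=0\Big\}.
$$
By the Cauchy estimates the right side is at most
$C\delta(z)^{-2n-2}|\xi|^2$. Testing with
$F(\zeta)=k_z(\zeta)\sum(\zeta_j-z_j)\ov{\xi_j}/(R|\xi|)$, where $R$ is the
diameter of $\O$, shows that it is at least $K(z,z)|\xi|^2/R^2$. Therefore
\begin{equation}\label{wbound}
-C\le w\le C+n(2n+2)\log(1/\delta)\quad\hbox{on }\O.
\end{equation}

The next proposition collects known facts and reduces Theorem~\ref{main1} to
Theorem~\ref{main2}.

\begin{proposition}\label{holder}
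A bounded pseudoconvex domain $\O$ with H\"older boundary has complete Bergman
metric and satisfies {\rm(G)} with $\sigma\equiv1$.
\end{proposition}

\begin{proof}
Such a domain is hyperconvex by a theorem of Chen \cite{Ch}. Bounded
hyperconvex domains have complete Bergman metric by B\l ocki--Pflug \cite{BP}
and Herbort \cite{He1}.

The lower bound follows from a standard slicing argument. Cover $\p\O$ by
finitely many charts in which $\O$ is given by
$\Im z_n>\varphi(z',\Re z_n)$, with $\varphi$ H\"older continuous of exponent
$\alpha\in(0,1]$. If $\delta(z)$ is small, then $z$ lies well inside one of
these charts, and
$$
d:=\Im z_n-\varphi(z',\Re z_n)\le C\delta(z)^\alpha .
$$
Parametrize a complex line by $\zeta\mapsto(z',z_n+i(\zeta-d))$. The point $z$
corresponds to $\zeta=d$, and the image of the segment $[-d,0]$ misses $\O$.
Let $\rho$ be a conformal map of $(\CC\cup\{\infty\})\setminus[-1,0]$ onto the
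unit disc. The function $d^{-1}\rho'(\zeta/d)$ is holomorphic on the slice of
$\O$ by this line, has squared $L^2$ norm at most $\pi$ there, and takes the
value $\rho'(1)/d\ne0$ at $z$. By the Ohsawa--Takegoshi theorem \cite{OT}, it
extends to an element of $A^2(\O)$ whose norm is bounded in terms of $n$ and
the diameter of $\O$. Hence $K(z,z)\ge cd^{-2}\ge c'\delta(z)^{-2\alpha}$.
Away from the boundary the bound is trivial.
\end{proof}

From now on we assume (G), fix $\sigma$ and $V$ as in (\ref{G}), and put
$M=\sup_\O\sigma>0$. Observe that $\Phi(z)\to\infty$ as $\delta(z)\to0$ with
$z\in V$. We will use the maximum principle in the following form.

\begin{lemma}\label{max}
Let $G:V\to[-\infty,C_0]$ be upper semicontinuous, of class $C^2$ near each
point where it is finite, and such that $G(z)\to-\infty$ as $\delta(z)\to0$.
Let $y\in V$ with $G(y)>-\infty$. Then there is a point $x\in V$ with
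$$
G(x)\ge C_0-\frac{M}{\sigma(y)}\big(C_0+1-G(y)\big)
\qquad\hbox{and}\qquad \Delta G(x)\le0 .
$$
\end{lemma}

\begin{proof}
Put $b=(C_0+1-G(y))/\sigma(y)>0$ and
$Q=\{z\in V:\ G(z)+b\sigma(z)\ge C_0+1\}$. Then $y\in Q$. On $Q$ we have
$\sigma\ge1/b$ and $G\ge C_0-bM$, and the second inequality gives
$\delta\ge\delta_0$ for some $\delta_0>0$. So $Q$ is a closed subset of the
compact set $\{z\in\O:\sigma\ge1/b,\ \delta\ge\delta_0\}\subset V$. It follows
that $G+b\sigma$ attains its maximum over the open set $V$ at a point $x\in Q$.

On a small circle about $x$ in any complex line, the mean of $\sigma$ is at
least $\sigma(x)$. The mean of $G$ is therefore at most $G(x)$. Thus the
complex Hessian of $G$ at $x$ is negative semi-definite, and
$\Delta G(x)\le0$.
\end{proof}

\section{A lower bound for the scalar curvature at nearby points}

This section uses neither completeness nor a curvature hypothesis. We do not
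bound $-S$ at a given point $y$. Instead we bound it at a point whose kernel
function is close to that of $y$.

\begin{proposition}\label{near}
Let $\O$ be a bounded domain satisfying {\rm(G)}, and let $a>0$. There is a
constant $C_a$ with the following property. For every $y\in\O$ with
$\sigma(y)\ge a$, there is a point $x\in\O$ such that
$$
|(k_x,k_y)|\ge\frac34\qquad\hbox{and}\qquad
-S(x)\le C_a\big(1+\Phi(y)\big).
$$
\end{proposition}

\begin{proof}
Let $\kappa=1+n(2n+2)/\epsilon$. By (\ref{G}) and (\ref{wbound}), there is a
constant $C_1>0$ such that
\begin{equation}\label{H}
-C_1-\kappa\Phi\ \le\ w-\kappa\Phi\ \le\ C_1-\Phi\quad\hbox{on }V.
\end{equation}
Given $y$, define
$$
B=\frac Ma\big(2C_1+1+\kappa\Phi(y)\big),\qquad
G=w-\kappa\Phi+4B\log\psi(\cdot,y).
$$
By (\ref{H}), we have $G(y)\ge-C_1-\kappa\Phi(y)$ and
\begin{equation}\label{Gup}
G\le C_1-\Phi+4B\log\psi(\cdot,y)\le C_1-\Phi\quad\hbox{on }V.
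\end{equation}
Hence Lemma~\ref{max} applies with $C_0=C_1$. It gives a point $x\in V$ with
$G(x)\ge C_1-B$ and $\Delta G(x)\le0$.

Since $\Phi\ge0$, the first of these inequalities and (\ref{Gup}) give
$\log\psi(x,y)\ge-1/4$. Thus $|(k_x,k_y)|\ge e^{-1/8}>3/4$. By (\ref{lap}),
the second inequality reads
$$
-S(x)\le n\kappa+4nB.
$$
The right side is at most $C_a(1+\Phi(y))$, with $C_a$ independent of $y$.
\end{proof}

\section{Holomorphic gradient fields}

Let $f$ be a smooth real function on $\O$ such that
$$
X=\sum g^{\ov kj}\,\frac{\p f}{\p\ov z_k}\,\frac{\p}{\p z_j}
$$
is holomorphic. For $x\in\O$, let $\gamma_x$ be the solution of
$\gamma'=X(\gamma)$ with $\gamma(0)=x$. Denote its maximal real interval of
existence in $\O$ by $(T_-(x),T(x))$. The following proposition realizes this
flow on the Bergman space.

\begin{proposition}\label{op}
Let $\O$ be a bounded domain with complete Bergman metric, and let $f$ be as
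above with $f\ge0$. Then for each $x\in\O$ the curve $\gamma_x$ extends to a
holomorphic map from the half-plane $\{\Re\tau<T(x)\}$ into $\O$. One has
$T(\gamma_x(\tau))=T(x)-\Re\tau$, and $T(x)<\infty$ if $X(x)\ne0$.

Moreover, there is a self-adjoint operator $A$ on $A^2(\O)$, with spectral
resolution $E$, such that the following hold for every $x\in\O$.
\begin{enumerate}
\item[\rm(i)] There is a zero-free holomorphic function $c_x$ on
$\{\Re\tau<T(x)\}$, with $c_x(0)=1$, such that $K_x$ lies in the domain of
$e^{\ov\tau A}$ and
\begin{equation}\label{flow}
e^{\ov\tau A}K_x=\ov{c_x(\tau)}\,K_{\gamma_x(\tau)}.
\end{equation}
\item[\rm(ii)] The probability measure $\mu_x=\|E(\cdot)k_x\|^2$ is supported
in $[0,\infty)$, and
$$
\int\lambda\,d\mu_x(\lambda)=f(x).
$$
\end{enumerate}
\end{proposition}

\begin{proof}
We begin with the flow. Write $|X|^2=\sum g_{j\ov k}X^j\ov{X^k}=Xf$. For real
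$t$ we have $\frac{d}{dt}f(\gamma_x(t))=2|X|^2$. Since $f\ge0$, for
$T_-(x)<t<0$ we get
$$
\int_t^0|X|(\gamma_x(s))\,ds\le\Big(\frac{|t|\,f(x)}2\Big)^{1/2}.
$$
If $T_-(x)$ were finite, the backward orbit would have finite length. By
completeness it would stay in a compact subset of $\O$ and could be continued.
Hence $T_-(x)=-\infty$.

Let $\omega=i\p\ov\p\Phi$ and $Y=iX-i\ov X$. The real vector field $Y$
preserves the complex structure and satisfies $\iota_Y\omega=-df$, so it is a
Killing field. On a complete manifold a Killing field is complete. Its flow
$\phi_\theta$, $\theta\in\RR$, consists of automorphisms of $\O$ that preserve
$X$. Set
$$
\gamma_x(t+i\theta)=\phi_\theta(\gamma_x(t)).
$$
Then $\p_t\gamma_x=X(\gamma_x)$ and $\p_\theta\gamma_x=iX(\gamma_x)$, so
$\gamma_x$ is holomorphic on $\{\Re\tau<T(x)\}$. Also $T\circ\phi_\theta=T$,
which gives the formula for $T(\gamma_x(\tau))$. If $T(x)=\infty$, then
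$\gamma_x$ is a bounded entire map. It is then constant, and $X(x)=0$.

We next construct $A$. The definition of $X$ says that
$\ov\p(X\Phi)=\ov\p f$. Thus $h:=f-X\Phi$ is holomorphic on $\O$. The function
$$
\big(X_z+h(z)\big)K(z,\zeta)-\big(\ov{X_\zeta}+\ov{h(\zeta)}\big)K(z,\zeta)
$$
is holomorphic in $z$ and antiholomorphic in $\zeta$. On the diagonal it equals
$(f-\ov f)K=0$, and therefore it vanishes identically. Put
$$
c_x(\tau)=\exp\int_0^\tau h(\gamma_x(s))\,ds .
$$
The identity just obtained shows that the left side of
\begin{equation}\label{gram}
c_z(i\theta)\,\ov{c_\zeta(i\theta)}\,
K\big(\phi_\theta(z),\phi_\theta(\zeta)\big)=K(z,\zeta)
\end{equation}
has zero derivative in $\theta$, which proves (\ref{gram}).

Now we argue as in Calabi's rigidity theorem \cite{Ca1}. By (\ref{gram}), the
assignment
$$
W_\theta K_z=\ov{c_z(i\theta)}\,K_{\phi_\theta(z)}
$$
preserves inner products. The kernel functions span a dense subspace, so
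$W_\theta$ extends to a unitary operator on $A^2(\O)$. The relation
$c_z(i\theta+i\theta')=c_z(i\theta)\,c_{\phi_\theta(z)}(i\theta')$ shows that
these operators form a group. The group is strongly continuous, since
$\theta\mapsto W_\theta K_z$ is continuous for every $z$. By Stone's theorem,
$W_\theta=e^{-i\theta A}$ for a self-adjoint operator $A$.

To prove (i), denote the right side of (\ref{flow}) by $v(\tau)$. This is an
antiholomorphic map of the half-plane into $A^2(\O)$. For $r>0$, let
$E_r=E([-r,r])$. The antiholomorphic maps $E_rv(\tau)$ and
$e^{\ov\tau A}E_rK_x$ agree on the imaginary axis, hence on the half-plane. In
particular $\|e^{\ov\tau A}E_rK_x\|\le\|v(\tau)\|$ for all $r$. Letting
$r\to\infty$ gives (i).

Finally, for real $t<T(x)$, taking norms in (\ref{flow}) gives
\begin{equation}\label{N}
N_x(t):=K(x,x)\int e^{2t\lambda}\,d\mu_x(\lambda)
=|c_x(t)|^2\,K\big(\gamma_x(t),\gamma_x(t)\big).
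\end{equation}
Differentiating the logarithm of the last expression, we find
\begin{equation}\label{Nprime}
\frac{d}{dt}\log N_x(t)=2\Re\,(h+X\Phi)(\gamma_x(t))=2f(\gamma_x(t))\ge0.
\end{equation}
Thus $N_x(t)$ stays bounded as $t\to-\infty$, so $\mu_x$ has no mass on
$(-\infty,0)$. Evaluating (\ref{Nprime}) at $t=0$ gives the mean of $\mu_x$.
This proves (ii).
\end{proof}

\section{Extremal Bergman metrics}

We now combine Sections 3 and 4.

\begin{proposition}\label{const}
Let $\O$ be a bounded domain which satisfies {\rm(G)} and has a complete
extremal Bergman metric. Then $S$ is constant.
\end{proposition}

\begin{proof}
The function $f=n(n+1)-S$ has holomorphic gradient $X$, and $f\ge0$ by
(\ref{upper}). So Proposition~\ref{op} applies. Suppose that $S$ is not
constant. Then $X\not\equiv0$, and since $V$ is open we can choose $p\in V$
with $X(p)\ne0$. Write
$$
\gamma=\gamma_p,\qquad c=c_p,\qquad T=T(p)<\infty,\qquad a=\sigma(p)/2,\qquad
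L(t)=\log N_p(t).
$$
By (\ref{Nprime}), the function $L$ is finite and non-decreasing on
$(-\infty,T)$, and $L(0)=\Phi(p)\ge0$. Since $e^{-i\theta A}$ is unitary,
(\ref{flow}) gives
\begin{equation}\label{split}
L(\Re\tau)=\log|c(\tau)|^2+\Phi(\gamma(\tau)),\qquad\Re\tau<T.
\end{equation}

We first claim that for every $t\in(0,T)$ there is a point
$y_t=\gamma(t+i\theta_t)$ with
\begin{equation}\label{yt}
\sigma(y_t)\ge a\qquad\hbox{and}\qquad\Phi(y_t)\le\frac Ma\,L(t).
\end{equation}
Let $dP_t(\theta)=t\,d\theta/\big(\pi(t^2+\theta^2)\big)$ be the harmonic
measure of the half-plane $\{\Re\tau<t\}$ at $0$. If $u$ is subharmonic near the
closed half-plane and bounded above on it, then
$u(0)\le\int u(t+i\theta)\,dP_t(\theta)$. Take $u=\sigma\circ\gamma$, and let
$I=\{\theta:\ \sigma(\gamma(t+i\theta))\ge a\}$. We obtain
$2a\le a+M\,P_t(I)$, that is,
$$
P_t(I)\ge a/M.
$$
Next take $u=\log|c|^2$. It vanishes at $0$, and by (\ref{split}) it is at most
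$L(t)$ on the closed half-plane. Its $P_t$-mean is thus non-negative, and
(\ref{split}) yields
$$
\int\Phi(\gamma(t+i\theta))\,dP_t(\theta)\le L(t).
$$
As $\Phi\ge0$, the average of $\Phi(\gamma(t+i\theta))$ over $I$ is at most
$ML(t)/a$. This proves the claim.

It follows that
\begin{equation}\label{blow}
L(t)\to\infty\quad\hbox{as }t\to T.
\end{equation}
Indeed, if $L$ were bounded above, then by (\ref{yt}) and (\ref{G}) the points
$y_t$ would lie in a compact subset of $\O$. The forward existence times
$T(y_t)$ would then have a positive lower bound. But $T(y_t)=T-t\to0$.

Apply Proposition~\ref{near} to $y_t$. In view of (\ref{yt}), we get points
$x_t\in\O$ and a constant $C_2>0$, independent of $t$, such that
$$
|(k_{x_t},k_{y_t})|\ge\frac34\qquad\hbox{and}\qquad
f(x_t)\le C_2\big(1+L(t)\big).
$$
Put $\Lambda_t=16\,C_2(1+L(t))$ and $\Pi_t=E([0,\Lambda_t])$. By
Proposition~\ref{op}(ii) and Markov's inequality,
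$$
\|k_{x_t}-\Pi_tk_{x_t}\|^2=\mu_{x_t}\big((\Lambda_t,\infty)\big)
\le\frac{f(x_t)}{\Lambda_t}\le\frac1{16}.
$$
Consequently
$$
\frac34\le|(k_{x_t},\Pi_tk_{y_t})|+|(k_{x_t}-\Pi_tk_{x_t},k_{y_t})|
\le\|\Pi_tk_{y_t}\|+\frac14,
$$
and so
\begin{equation}\label{mass}
\mu_{y_t}\big([0,\Lambda_t]\big)\ge\frac14 .
\end{equation}

On the other hand, (\ref{flow}) shows that $k_{y_t}$ is a unimodular multiple
of the unit vector $N_p(t)^{-1/2}e^{(t-i\theta_t)A}K_p$. Hence
$$
d\mu_{y_t}(\lambda)=\frac{K(p,p)}{N_p(t)}\,e^{2t\lambda}\,d\mu_p(\lambda).
$$
For any $s>0$, we deduce from (\ref{N}) and (\ref{mass}) that
$$
\frac{N_p(t-s)}{N_p(t)}=\int e^{-2s\lambda}\,d\mu_{y_t}(\lambda)
\ge\frac14\,e^{-2s\Lambda_t}.
$$
Choose $s=1/(64\,C_2)$, so that $2s\Lambda_t=(1+L(t))/2$. Taking logarithms and
using the monotonicity of $L$, we arrive at
$$
L(T-s)\ \ge\ L(t-s)\ \ge\ \frac12L(t)-\frac12-\log4
\qquad\hbox{for all }t\in(0,T).
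$$
The left side is finite and does not depend on $t$. This contradicts
(\ref{blow}).
\end{proof}

\begin{remark}\label{rem}\rm
If $S$ is known to be bounded, Proposition~\ref{const} is immediate. The length
estimate in the proof of Proposition~\ref{op} then applies in both time
directions and gives $T\equiv\infty$. No such bound holds for the domains of
Theorem~\ref{main1}. Herbort \cite{He2} found a smoothly bounded pseudoconvex
domain in $\CC^3$ whose Bergman metric has holomorphic sectional curvature $H$
unbounded below. At each point, $2-H$ is a non-negative polynomial of degree
four on the unit sphere, so its maximum is bounded by a dimensional constant
times its mean. Hence $S$ is unbounded below as well. The product of this
domain with a disc has Lipschitz boundary, unbounded scalar curvature and no
strongly pseudoconvex boundary point.
\end{remark}

\section{Bergman metrics with constant scalar curvature}

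It remains to determine the sign of the constant. We also give a condition
under which it has the value found in \cite{EG}.

\begin{proposition}\label{value}
Let $\O$ be a bounded domain satisfying {\rm(G)} whose Bergman metric has
constant scalar curvature $S$. Then $S<0$. If moreover $w(z)/\Phi(z)\to1$ as
$\delta(z)\to0$ in $V$, then $S=-n$.
\end{proposition}

The extra assumption holds, for instance, if the Bergman invariant
$\det(g_{j\ov k})/K$ lies between two positive constants on $V$.

\begin{proof}
Fix $y\in V$. For $0<\eta\le1$, let $G=|z|^2-w-\eta\Phi$. By (\ref{wbound}),
$G$ has an upper bound independent of $\eta$. Also, $G(y)$ has a lower bound
independent of $\eta$. Lemma~\ref{max} gives a point $x\in V$ with
$\Delta G(x)\le0$ at which $G(x)$ is bounded below independently of $\eta$. In
particular $w(x)\le C_3$, with $C_3$ independent of $\eta$. By the
arithmetic-geometric mean inequality,
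$\Delta|z|^2=\sum g^{\ov jj}\ge ne^{-w/n}$. Therefore
$$
0\ge\Delta G(x)\ge ne^{-C_3/n}+S-n\eta .
$$
Letting $\eta\to0$ gives $S\le-ne^{-C_3/n}<0$.

Now assume that $w/\Phi\to1$. For either sign and each $\eta>0$, the function
$G=\pm(w-\Phi)-\eta\Phi$ tends to $-\infty$ as $\delta\to0$ in $V$, and so is
bounded above on $V$. Lemma~\ref{max} and (\ref{lap}) give
$\mp(S+n)-n\eta\le0$. Since $\eta$ is arbitrary, $S=-n$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
Propositions \ref{const} and \ref{value} give Theorem~\ref{main2}.
Theorem~\ref{main1} then follows from Proposition~\ref{holder}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(a) In real dimension four, a metric conformal to an Einstein metric has
vanishing Bach tensor. The Bergman metric is real analytic, so its Bach tensor
vanishes on all of $\O$. By Derdzi\'nski \cite{De}, a K\"ahler surface with
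vanishing Bach tensor is extremal, and on it the tensor
$2\nabla dS+S\,{\rm Ric}$ is pointwise a multiple of the metric. By
Theorem~\ref{main2}, $S$ is a non-zero constant. Hence the metric is Einstein.

(b) By \cite{ACG}, a K\"ahler metric with divergence free Bochner tensor in
complex dimension at least two is extremal, and $\nabla{\rm Ric}$ is a linear
algebraic expression in $dS$ (the Matsumoto--Tanno identity).
Theorem~\ref{main2} gives $dS=0$, and thus $\nabla{\rm Ric}=0$.
\end{proof}

\end{document}
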